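\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\FL}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the improved H\"older regularity for the fractional Schr\"odinger equation with radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\psi$ be a distributional solution of
$$
\FL\psi+V\psi=f,\qquad 0<s\leq 1,
$$
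where $V$ and $f$ are radial and belong to $L^p$ of an annulus in $\R^N$. Lemm proved that $\psi$ has H\"older exponent $2s-1/p$ inside the annulus, provided that it lies in one sector of spherical harmonics and that certain global integrability conditions hold. We give a short, self-contained proof of this theorem, including the gradient estimates and all endpoint cases. The proof uses neither of the two provisos, so the conclusion holds for every distributional solution on the annulus.
\end{abstract}

\section{Introduction}

The fractional Schr\"odinger equation
\begin{equation}
\label{eq:FSE}
\FL\psi+V\psi=f\quad\text{on }\Omega\subset\R^N
\end{equation}
occurs in quantum mechanics, where the potential is often both singular and spherically symmetric. For general $V,f\in L^p$, the best local H\"older exponent of $\psi$ is $2s-N/p$. The main theorem of Lemm \cite[Section 3.2]{Lemm} raises it to $2s-1/p$ away from the origin when $V$ and $f$ are radial.

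Lemm's proof inverts $\FL$ on all of $\R^N$, which requires a Liouville theorem. It then analyzes the spherical average of the Riesz kernel through hypergeometric functions, runs an $L^q$ bootstrap on nested annuli, and estimates differences of the averaged kernel in three regions. This settles the case of radial $\psi$. A Fourier--Bessel identity extends the result to $\psi$ in a single sector of spherical harmonics. We know of no other proof of the full statement.

Our approach is to view radial $L^p$ functions as elements of a Morrey space. For $s=1$, H\"older continuity under Morrey conditions is classical, see e.g.\ Asakura \cite{Asakura}. For $s<1$, the closest result is due to Fall \cite[Theorems 1.1 and 1.3]{Fall}, who treats much more general operators by energy estimates, blow-up and Liouville theorems. Combined with the computation in our Section \ref{sec:radial}, his estimates give the exponent $2s-1/p$ when $\psi\in H^s_{\loc}$, $p<\infty$ and $2s-1/p\neq1$. Lemm's theorem has none of these three restrictions. We also mention the recent work \cite{TU} on the anisotropic fractional Laplacian with Morrey data, and \cite{BCS} on radial solutions of the fractional Poisson equation. No result from any of these papers is used below.

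\paragraph{Main results.}
Our \textbf{main contribution} is a direct proof of H\"older regularity for distributional solutions with Morrey data (Theorem \ref{thm:morrey}). It consists of a mean value formula, one absorption argument and one integral over scales. No fundamental solution, iteration or energy estimate is involved, and all values of $s$ and $N$ are treated together. Beyond basic integration theory and Fourier analysis, we only use the almost everywhere convergence of approximate identities.

\textbf{Lemm's theorem} follows by H\"older's inequality in the radial variable (Theorem \ref{thm:radial}). We obtain it for all distributional solutions, whereas the method of \cite{Lemm} is limited to finitely many sectors of spherical harmonics.

\paragraph{The role of radial symmetry.}
A ball of small radius $t$ in an annulus has about $t^{1-N}$ disjoint rotated copies. If $F$ is radial, they all carry the same share of $\int|F|^p$. The average of $|F|$ over one ball is therefore $O(t^{-1/p})$, while for a general $L^p$ function it is only $O(t^{-N/p})$. This is our only use of symmetry, and it does not involve $\psi$.

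\paragraph{Origin of the tools.}
Our mean value formula is a version of Calder\'on's reproducing formula \cite{Calderon}, see also \cite[Chapter 1]{FJW}. Closely related formulas for $\FL$, obtained by smoothing or truncating the Riesz kernel, appear in Silvestre \cite[Section 2]{Silvestre} and in Frank, Lenzmann and Silvestre \cite[Appendix B]{FLS}. That a Kato-type smallness condition, here \eqref{eq:small}, forces solutions to be bounded goes back for $s=1$ to Aizenman and Simon \cite{AS}. Proofs by mean value formulas were given by Simader \cite{Simader} and by Hinz and Kalf \cite{HK}. Using such a condition in both $L^\infty$ and $L^1$ is a familiar device from that theory \cite{Simon}, and weights given by the distance to the boundary are familiar from interior Schauder estimates. Our last step is the standard Littlewood--Paley argument for H\"older continuity; compare the semigroup version in \cite[Section 7]{Stinga}.

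\subsection*{Organization of the paper}

\textbf{Section 2} fixes the notation and states the mean value formula, and \textbf{Section 3} states the results. \textbf{Section 4} treats Morrey data and \textbf{Section 5} treats radial data. The mean value formula is proved in \textbf{Appendix A}.

\section{Preliminaries}

\subsection{Definitions}

\paragraph{The fractional Laplacian.}
We always assume $0<s\leq1$. With $\widehat\zeta(\xi)=\int e^{-i\xi\cdot x}\zeta(x)\dd x$, the operator $\FL$ is the Fourier multiplier $|\xi|^{2s}$. If $\zeta\in C_0^\infty(\R^N)$, then $\FL\zeta$ is smooth, since its Fourier transform decays rapidly. Off the support of $\zeta$, the usual singular integral representation reads
\begin{equation}
\label{eq:tail}
\FL\zeta(x)=-C_{N,s}\int\frac{\zeta(y)}{|x-y|^{N+2s}}\dd y,\qquad x\notin\operatorname{supp}\zeta,
\end{equation}
where $C_{N,1}=0$.

\paragraph{Function spaces.}
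We use the spaces of \cite{Lemm}.

\begin{defn}[H\"older spaces]
Let $U\subset\R^N$ be open, $k\in\{0,1\}$ and $0<\beta\leq1$. A function $u\in C^k(U)$ belongs to $\tilde C^{k,\beta}(U)$ if $u$ and $D^ku$ are bounded and, for $x,y\in U$ with $0<h:=|x-y|\leq1/2$,
\begin{equation}
\label{eq:modulus}
|D^ku(x)-D^ku(y)|\leq C
\begin{cases}
h^\beta,&\text{if }\beta<1,\\
h\log(1/h),&\text{if }\beta=1.
\end{cases}
\end{equation}
\end{defn}

For $\beta<1$, boundedness extends \eqref{eq:modulus} to all $h$. For $\beta=1$, a restriction to small $h$ is implicit in \cite{Lemm}, since $h\log(1/h)\leq0$ for $h\geq1$.

\paragraph{Conventions.}
Functions may be complex-valued, and regularity statements refer to a suitable representative. We write $B_t(x)$ for the open ball, $\jap{x}=(1+|x|^2)^{1/2}$, and $U\Subset\Omega$ if $\overline U$ is a compact subset of $\Omega$. A subscript on one of the kernels $\vp,\Phi,\Psi$ denotes dilation, as in $\vp_t(x)=t^{-N}\vp(x/t)$. Constants $C$ may depend on the data and on the solution.

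\subsection{Distributional solutions}

\begin{defn}[Distributional solutions]
\label{defn:sol}
Let $\Omega\subset\R^N$ be open, let $V$ be measurable and let $f\in L^1_{\loc}(\Omega)$. We call $\psi$ a \emph{distributional solution} of \eqref{eq:FSE} on $\Omega$ if $V\psi\in L^1_{\loc}(\Omega)$,
\begin{equation}
\label{eq:growth}
\int_{\R^N}\jap{y}^{-N-2s}|\psi(y)|\dd y<\infty,
\end{equation}
and $\int\psi\,\FL\zeta=\int(f-V\psi)\zeta$ for every $\zeta\in C_0^\infty(\Omega)$.
\end{defn}

This is the definition in \cite{Lemm}, except that for $s=1$ only $\psi\in L^1_{\loc}(\Omega)$ is required there in place of \eqref{eq:growth}. Our results cover that situation too: as $\Delta$ is local, we may shrink $\Omega$ and set $\psi=0$ outside of it.

\subsection{A mean value formula for the fractional Poisson equation}

The next proposition writes a solution as a smooth average of itself plus a term which involves the right-hand side only on a ball of our choice.

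\begin{prop}
\label{prop:mean}
There are radial functions $\vp\in C_0^\infty(B_1(0))$ and $\Phi\in C^\infty(\R^N)$, depending only on $N$ and $s$, with the following properties. Let $g\in L^1_{\loc}(\Omega)$ and let $\psi$ be a distributional solution of $\FL\psi=g$ on $\Omega$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\Phi_r*\psi$ is smooth for every $r>0$. For $x$ in a bounded set and $0<r\leq1$, we have $|\Phi_r*\psi(x)|\leq Cr^{-N}$ with $C$ independent of $x$ and $r$.
\item There is a null set $Z$ such that, for all $x\in\Omega\setminus Z$ and all $r>0$ with $B_r(x)\subset\Omega$,
\begin{equation}
\label{eq:mean}
\psi(x)=\Phi_r*\psi(x)+\lim_{\eps\to0}\int_\eps^r t^{2s-1}\,(\vp_t*g)(x)\dd t.
\end{equation}
\end{enumerate}
\end{prop}

The proof, given in Appendix \ref{app:mean}, tests the equation with $\vp_t(x-\cdot)$ and integrates in $t$.

\section{Main results}

\subsection{H\"older continuity under a Morrey condition}

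\begin{thm}
\label{thm:morrey}
Let $\Omega\subset\R^N$ be open and let $\alpha=k+\beta$ with $k\in\{0,1\}$ and $0<\beta\leq1$. Suppose that
\begin{equation}
\label{eq:morrey}
\int_{B_t(x)\cap\Omega}(|V|+|f|)\dd y\leq Ct^{N-2s+\alpha}\qquad\text{for all }x\in\R^N,\ 0<t\leq1.
\end{equation}
Then every distributional solution of \eqref{eq:FSE} on $\Omega$ belongs to $\tilde C^{k,\beta}(\Omega')$ for each open $\Omega'\Subset\Omega$.
\end{thm}

\paragraph{Proof strategy.}
We apply \eqref{eq:mean} twice.
\begin{itemize}
\item First we let $r=r(x)$ be half the distance from $x$ to the boundary of a small ball. The excess of $|\psi|$ over $Cr(x)^{-N}$ then satisfies an inequality which forces it to vanish.
\item Once $\psi$ is known to be bounded, we fix $r$ and split the $t$-integral at $t=|x-y|$.
\end{itemize}

\subsection{Improved regularity for radial data}

\begin{thm}
\label{thm:radial}
Let $N\geq2$ and $A=\{x\in\R^N:a<|x|<b\}$ with $0<a<b<\infty$. Let $V,f\in L^p(A)$ be radial, where $1\leq p\leq\infty$ and $\alpha_1:=2s-1/p>0$. Let $\psi$ be a distributional solution of \eqref{eq:FSE} on $A$ and let $A'\Subset A$ be open. Then:
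\begin{enumerate}[label=(\Roman*)]
\item If $s\leq1/2$, then $\psi\in\tilde C^{0,\alpha_1}(A')$.
\item If $s>1/2$, there are two cases.
\begin{enumerate}
\item[(II.A)] For $p\leq\frac1{2s-1}$, we have $\psi\in\tilde C^{0,\alpha_1}(A')$.
\item[(II.B)] For $p>\frac1{2s-1}$, we have $\psi\in\tilde C^{1,\alpha_1-1}(A')$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rmk}
The conclusions are exactly those of the main theorem of \cite{Lemm}. That theorem assumes in addition that $p>1$, that the equation holds on all of $\R^N$, that $V\psi$ and $f$ satisfy global integrability conditions, and that $\psi$ lies in the subspace $\mathcal H_l\subset L^2(\R^N)$ associated with the spherical harmonics of one degree $l$. Part (v) of the remark following it leaves open the case of a general solution $\psi\in L^2(\R^N)$. Theorem \ref{thm:radial} includes this case.
\end{rmk}

\subsection{Further results}

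Without any symmetry, H\"older's inequality gives \eqref{eq:morrey} with $\alpha=2s-N/p$. Hence:

\begin{cor}
If $V,f\in L^p(\Omega)$ with $1\leq p\leq\infty$ and $p>N/(2s)$, then the conclusion of Theorem \ref{thm:morrey} holds with $\alpha=2s-N/p$.
\end{cor}

Taking $\Omega$ to be a ball, we recover the other two regularity theorems of \cite{Lemm}, on $\R^N$ and on domains of finite measure. The a priori Sobolev regularity which the latter assumes for $s\geq1/2$ is not needed.

\section{Proof of Theorem \ref{thm:morrey}}

We set $V=f=0$ outside of $\Omega$ and put $g=f-V\psi$, so that Proposition \ref{prop:mean} applies. Fix $x_0\in\Omega$.

\subsection{Proof of boundedness}

\begin{lm}
\label{lm:bounded}
The solution $\psi$ is essentially bounded near $x_0$.
\end{lm}

\begin{proof}
For $0<R\leq1$, consider the even kernel $K(z)=\int_0^Rt^{2s-1}|\vp_t(z)|\dd t$. Since $|\vp_t|\leq Ct^{-N}\mathbf 1_{B_t(0)}$, assumption \eqref{eq:morrey} gives $K*(|V|+|f|)\leq C\int_0^Rt^{\alpha-1}\dd t$ with $C$ independent of $R$. We fix $R$ so small that $B:=B_R(x_0)\Subset\Omega$ and
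\begin{equation}
\label{eq:small}
K*(|V|+|f|)\leq2^{-N-1}\quad\text{on }\R^N.
\end{equation}

For $x\in B$, let $r(x)=\frac12\operatorname{dist}(x,\partial B)$ and $w(x)=Mr(x)^{-N}$. We use \eqref{eq:mean} with $r=r(x)$. We bound the first term by Proposition \ref{prop:mean}\,(i) and the contribution of $f$ by \eqref{eq:small}. If the constant $M$ is large enough, the result is
\begin{equation}
\label{eq:sub}
|\psi(x)|\leq\tfrac12w(x)+\int_{B_{r(x)}(x)}K(x-y)|V(y)||\psi(y)|\dd y\qquad\text{for a.e.\ }x\in B.
\end{equation}

Define $v=(|\psi|-w)_+$ on $B$ and $v=0$ elsewhere. For $y\in B_{r(x)}(x)$ we have $y\in B$ and $r(y)\geq r(x)/2$, and therefore
$$
|\psi(y)|\leq w(y)+v(y)\leq2^Nw(x)+v(y).
$$
Inserting this in \eqref{eq:sub} and using \eqref{eq:small}, we get $|\psi|\leq w+K*(|V|v)$ a.e.\ on $B$. Hence
\begin{equation}
\label{eq:v}
v\leq K*(|V|v)\quad\text{a.e.\ on }\R^N.
\end{equation}
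We multiply by $|V|$ and integrate. As $K$ is even, Tonelli's theorem and \eqref{eq:small} yield
$$
\int|V|v\leq\int(K*|V|)\,|V|v\leq2^{-N-1}\int|V|v.
$$
Now $\int|V|v\leq\int_B|V\psi|$ is finite by Definition \ref{defn:sol}, so $|V|v=0$ a.e. By \eqref{eq:v}, $v=0$ a.e. Thus $|\psi|\leq w$ a.e.\ on $B$, and $w$ is bounded on $B_{R/2}(x_0)$.
\end{proof}

\subsection{From boundedness to continuity}

\begin{proof}[Proof of Theorem \ref{thm:morrey}]
By Lemma \ref{lm:bounded}, we can fix $0<r\leq1$ such that $\psi$ is essentially bounded on $B_{2r}(x_0)\subset\Omega$. Then $\tilde g:=g\mathbf 1_{B_{2r}(x_0)}$ satisfies $|\tilde g|\leq C(|V|+|f|)$ a.e. Since $|D^m\vp_t|\leq Ct^{-N-m}\mathbf 1_{B_t(0)}$, assumption \eqref{eq:morrey} gives
\begin{equation}
\label{eq:scale}
t^{2s}\,\|D^m(\vp_t*\tilde g)\|_{L^\infty(\R^N)}\leq Ct^{\alpha-m}\qquad\text{for }0<t\leq1,\ m=0,1,2.
\end{equation}
By \eqref{eq:mean}, we have a.e.\ on $B_r(x_0)$
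$$
\psi=\Phi_r*\psi+u,\qquad u:=\int_0^rt^{2s}\,\vp_t*\tilde g\,\frac{\mathrm dt}t.
$$
The first summand is smooth on $\R^N$. Because $\alpha>k$, \eqref{eq:scale} allows us to differentiate $k$ times under the integral sign, and $u\in C^k(\R^N)$.

Let $0<h=|x-y|\leq1/2$. For $t\leq h$ we use \eqref{eq:scale} with $m=k$. For $t>h$ we use it with $m=k+1$, together with the mean value theorem. This gives
$$
|D^ku(x)-D^ku(y)|\leq C\int_0^ht^{\beta-1}\dd t+Ch\int_h^1t^{\beta-2}\dd t\leq C
\begin{cases}
h^\beta,&\text{if }\beta<1,\\
h\log(1/h),&\text{if }\beta=1.
\end{cases}
$$
Hence $\psi\in\tilde C^{k,\beta}(B_r(x_0))$. Finitely many such balls cover $\overline{\Omega'}$. Any two sufficiently close points of $\Omega'$ lie in a common ball of this cover, and for the remaining pairs \eqref{eq:modulus} follows from the boundedness of $D^k\psi$.
\end{proof}

\section{Proof of Theorem \ref{thm:radial}}
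\label{sec:radial}

A sphere of any radius $\rho$ meets a ball of radius $t$ in a set of surface measure at most $C_Nt^{N-1}$. Indeed, this is clear if $\rho\leq4t$. If $\rho>4t$, the intersection is contained in a graph of slope at most one over an $(N-1)$-dimensional disc of radius $2t$.

Write $|V(y)|+|f(y)|=F(|y|)$ on $A$. Since $a>0$, we have $F\in L^p(a,b)$. By polar coordinates and H\"older's inequality, for all $x\in\R^N$ and $t>0$,
$$
\int_{B_t(x)\cap A}F(|y|)\dd y\leq C_Nt^{N-1}\int_{(a,b)\cap(|x|-t,|x|+t)}F(\rho)\dd\rho\leq2C_N\|F\|_{L^p(a,b)}\,t^{N-1/p}.
$$
This is \eqref{eq:morrey} with $\Omega=A$ and $\alpha=\alpha_1$. We have $0<\alpha_1\leq1$ in cases (I) and (II.A), and $1<\alpha_1\leq2$ in case (II.B). Theorem \ref{thm:morrey} now gives all three statements.\qed

\appendix
\section{Proof of Proposition \ref{prop:mean}}
\label{app:mean}

\underline{Step 1: the kernels.}
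Let $\vp=\eta*\eta$, where $\eta\in C_0^\infty(B_{1/2}(0))$ is real, radial and not identically zero. Then $\widehat\vp=\widehat\eta^{\,2}\geq0$. The function $\Psi:=\FL\vp$ is smooth and radial, and \eqref{eq:tail} gives $|D^m\Psi(x)|\leq C_m\jap{x}^{-N-2s-m}$ for all $m\geq0$. Moreover, $\int\Psi=\widehat\Psi(0)=0$. As $\Psi$ is radial, this means that $\int_0^\infty\tau^{N-1}\Psi(\tau x)\dd\tau=0$ for $x\neq0$. We define
$$
\Phi(x):=\int_0^1\tau^{N-1}\Psi(\tau x)\dd\tau,\qquad\text{so that}\qquad\Phi(x)=-\int_1^\infty\tau^{N-1}\Psi(\tau x)\dd\tau\quad\text{for }x\neq0.
$$
The first expression shows that $\Phi$ is smooth and radial. Differentiating the second one for $|x|\geq1$, we find
\begin{equation}
\label{eq:decay}
|D^m\Phi(x)|\leq C_m\jap{x}^{-N-2s}\qquad\text{for all }m\geq0.
\end{equation}
The substitution $\tau=r/t$ gives $\Phi_r=\int_r^\infty t^{-1}\Psi_t\dd t$, and $\Psi_t=t^{2s}\FL\vp_t$ by scaling. Therefore
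\begin{equation}
\label{eq:calderon}
\Phi_\eps-\Phi_r=\int_\eps^rt^{2s-1}\FL\vp_t\dd t,\qquad0<\eps<r.
\end{equation}
We evaluate the Fourier transform of \eqref{eq:calderon} at a unit vector $e$. The left side becomes $\widehat\Phi(\eps e)-\widehat\Phi(re)$. Letting $\eps\to0$ and $r\to\infty$, we obtain from the Riemann--Lebesgue lemma that
$$
\int\Phi=\int_0^\infty t^{2s-1}\widehat\vp(te)\dd t>0.
$$
After multiplying $\vp$ by a positive constant, we may assume that $\int\Phi=1$.

\medskip\noindent
\underline{Step 2: statement (i).}
For $x$ in a bounded set, $\jap{y}\leq C\jap{x-y}$. Smoothness of $\Phi_r*\psi$ thus follows from \eqref{eq:decay}, \eqref{eq:growth} and dominated convergence. For $r\leq1$ we also get $|\Phi_r(x-y)|\leq Cr^{-N}\jap{y}^{-N-2s}$, and \eqref{eq:growth} gives the asserted bound.

\medskip\noindent
\underline{Step 3: statement (ii).}
Let $B_r(x)\subset\Omega$. Then $\vp_t(x-\cdot)\in C_0^\infty(\Omega)$ for $0<t\leq r$, and the equation gives $((\FL\vp_t)*\psi)(x)=(\vp_t*g)(x)$. We convolve \eqref{eq:calderon} with $\psi$. Fubini's theorem applies by \eqref{eq:growth} and the decay of $\Psi$, so
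$$
\Phi_\eps*\psi(x)=\Phi_r*\psi(x)+\int_\eps^rt^{2s-1}(\vp_t*g)(x)\dd t.
$$
It remains to see that $\Phi_\eps*\psi\to\psi$ a.e.\ as $\eps\to0$. This statement does not involve $r$, so its exceptional set can serve as $Z$.

Let $L\geq1$ and write $\psi=\psi^{\mathrm{in}}+\psi^{\mathrm{out}}$ with $\psi^{\mathrm{in}}=\psi\mathbf 1_{B_{2L}(0)}\in L^1(\R^N)$. If a kernel has integral one and an integrable, radially decreasing majorant, then the convolutions of its dilates with any $L^1$ function converge to that function a.e.\ \cite[Chapter III, Theorem 2]{Stein}. Hence $\Phi_\eps*\psi^{\mathrm{in}}\to\psi$ a.e.\ on $B_L(0)$. Finally, $|\Phi_\eps(z)|\leq C\eps^{2s}|z|^{-N-2s}$ by \eqref{eq:decay}, so \eqref{eq:growth} gives $\Phi_\eps*\psi^{\mathrm{out}}=O(\eps^{2s})$ on $B_L(0)$. Since $L$ was arbitrary, the proof is complete.\qed

\end{document}
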